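\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Cost of a Trailer:\\ Bounded-Curvature Motion Planning Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Dubins car drives forward in the plane and cannot turn with radius less than one. For a point car among polygonal obstacles, an algorithm of Fortune and Wilfong decides whether one configuration can be reached from another. We show that no such algorithm exists for a car towing a single trailer. Our car is a disk and our trailer is a rectangle. The vehicle, the obstacles and the final configuration are all fixed, and the only input is the starting configuration. The result holds whether or not the vehicle may touch the obstacles, whereas with a reverse gear the contact-free problem is decidable. We also show that the length of a shortest motion between nearby configurations is not bounded by any computable function.
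\end{abstract}

\section{Introduction}

The first question of motion planning is whether a robot can get from one configuration to another at all. If obstacles are the only constraint, Schwartz and Sharir~\cite{ss} showed that this is decidable for every semi-algebraic robot and scene. A wheeled vehicle also obeys differential constraints, and their method no longer applies directly. In this paper we show that the question is undecidable for one of the simplest such vehicles.

\paragraph{Robot model (Dubins car with a trailer).}
The car is a disk of radius $1/5$. Its center $p$ follows a \emph{path}, by which we always mean a $C^1$ unit-speed curve whose heading $\theta$ is $1$-Lipschitz. We write $\kappa=\theta'$. The midpoint of the trailer's axle is joined to $p$ by a segment of length $\ell$, the \emph{drawbar}. The trailer's wheels do not slip, so its heading $\varphi$ satisfies
\begin{equation}\label{eq:trailer}
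\varphi'=\sin(\theta-\varphi)/\ell .
\end{equation}
The body of the trailer is a thin rectangle with the drawbar as its axis. Like a semitrailer, it may overlap the car. A \emph{configuration} is a triple $(p,\theta,\varphi)$, and $\psi=\theta-\varphi$ is its \emph{hitch angle}. A configuration is \emph{algebraic} if $p$ and the sines and cosines of both headings are algebraic. Both bodies must avoid the obstacles.

\medskip

In the absence of obstacles and trailer, shortest paths were characterized by Dubins~\cite{dubins}, and Kim and Cheong~\cite{kc} proved that they exceed the Euclidean distance by at most $7\pi/3$. For a point car among polygons, Fortune and Wilfong~\cite{fw} showed that reachability is decidable. Hardness results~\cite{rw,kkp} and a complete approximation algorithm~\cite{bk} followed. For a car that can also reverse, Laumond~\cite{laumond} proved small-time controllability with any number of trailers. Contact-free reachability is then the same as connectivity of the free space, and so it is decidable. This argument fails for forward motion. We refer to~\cite{lsl,cpk} for the decision problem under differential constraints. We know of no earlier answer for a forward-moving car with a trailer.

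Mechanical and optical systems have been made to simulate Turing machines~\cite{moore,rty}, typically by storing the tape in two real coordinates of a deterministic motion. Our vehicle has only one angle available for storage. Moreover, if contact is forbidden, the driver can perturb every motion, and with it the stored value.

Two ingredients of our proof come from earlier work. The first is that a path acts on the hitch angle by a M\"obius map, as observed by Foote~\cite{foote} (see also Levi and Tabachnikov~\cite{lt}). The second comes from the recent proof by Quartz et al.~\cite{qsdl} that mortality is undecidable for $2\times2$ integer matrices. From them we take the plan of Section~\ref{sec:machine}: store a counter as the period of a digit expansion and the state as an offset, run a counter machine backwards with the help of a spare prime, and guess each quotient before checking it. Their checks are $p$-adic. We need real checks and a gap between acceptance and rejection, so we give a self-contained construction.

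\paragraph{Results.}
We construct a trailer, a polygonal scene with algebraic vertices, and a final configuration, such that no algorithm can decide whether the final configuration is reachable from a given algebraic configuration (Theorem~\ref{thm:main}). The solvable instances of our reduction have motions that touch no obstacle and keep the hitch angle below $45^\circ$. The other instances have no motion even if the car may touch the obstacles and the trailer ignores them. The result therefore does not depend on any of these conventions. It also shows that, in this setting, the cost of bounded curvature has no computable bound.

The theorem concerns exact planning, and does not rule out algorithms that require a prescribed clearance. It also leaves open the case of a single polygonal body without a trailer.

Section~\ref{sec:prelim} collects the basic tools, and Section~\ref{sec:overview} derives the theorem from three propositions. These are proved in Sections~\ref{sec:machine} to~\ref{sec:obstacles}. Two calculations are deferred to an appendix.

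\section{Preliminaries}\label{sec:prelim}

\paragraph{Monodromy.}
By~\eqref{eq:trailer} we have $\psi'=\kappa-(\sin\psi)/\ell$. So $\xi=\tan(\psi/2)$ satisfies $\xi'=\kappa(1+\xi^2)/2-\xi/\ell$, which is the projective form of the linear system with matrix
\[
M_\kappa=\frac12\begin{pmatrix}-1/\ell&\kappa\\-\kappa&1/\ell\end{pmatrix}.
\]
The \emph{monodromy} of a path is the M\"obius map taking the \emph{final} value of $\xi$ to the \emph{initial} one. It is a \emph{dilation} $\xi\mapsto\lambda\xi$ exactly if it fixes the hitch angles $0$ and $\pi$. The \emph{displacement} of a path is the final placement of the car relative to the initial one. Displacement and monodromy together form an element $\Phi$ of the six-dimensional group $G=\mathrm{SE}(2)\times\mathrm{PSL}_2(\R)$, and concatenating paths multiplies these elements.

Along a path of length $s$, in either direction of time, the difference of two solutions of~\eqref{eq:trailer} grows by a factor of at most $e^{s/\ell}$.

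\paragraph{Slaloms.}
A \emph{slalom} is a path consisting of finitely many arcs of unit radius. It is \emph{algebraic} if the lengths of its arcs have algebraic sines and cosines. It is \emph{regular} if $\Phi$, as a function of these lengths, has rank six there. Regularity persists under small changes of the lengths, and when the slalom is extended.

We will take $\ell=(j^2+1)/(j^2-1)$ for a large integer $j$. Then $M_{\pm1}^2=-\omega^2 I$ with $\omega=j/(j^2+1)$. Hence $\Phi$ is given by rational polynomials in the sines and cosines of the numbers $\alpha/(j^2+1)$, where $\alpha$ ranges over the arc lengths. In particular, an algebraic slalom has algebraic~$\Phi$. Algebraic points are dense in every real variety defined over the real algebraic numbers, and so we also have:

\begin{lemma}\label{lem:algebraic}
A slalom with algebraic $\Phi$ can be made algebraic by an arbitrarily small change of its arc lengths that preserves $\Phi$.
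\end{lemma}

\paragraph{Paths as graphs.}
If a path is the graph of a function of $x$, traversed from left to right, then
\begin{equation}\label{eq:graph}
\frac{d}{dx}\sin\theta=\kappa\in[-1,1],\qquad
\frac{dy}{dx}=\tan\theta,\qquad
\frac{d\varphi}{dx}=\frac{\tan\theta\cos\varphi-\sin\varphi}{\ell}.
\end{equation}
The first two equations show that such a path avoids every open unit disk tangent to it.

\section{The overall proof}\label{sec:overview}

We fix a two-counter machine $U$ that clears both counters before halting, and for which the set $H$ of integers $\nu\ge1$ such that $U$ halts on the counter values $(\nu,0)$ is undecidable~\cite{minsky}.

\paragraph{The machine.}
We first replace $U$ by strongly expanding M\"obius maps.

\begin{proposition}\label{prop:machine}
There are an integer $m$ and an interval $I=[-B,B]$ with the following property. For every large integer $N$ there are rational M\"obius maps $g_1,\dots,g_m$, a rational $X_0\in I$, and a computable sequence of rationals $Y_\nu\in I$ such that:
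\begin{enumerate}
\item[(a)] Each $g_j$ satisfies $g_j^{-1}(I)\subset I$ and has the form
\begin{equation}\label{eq:form}
X\mapsto b+\frac{\lambda(X-a)}{1+h\lambda(X-a)},
\end{equation}
where $a$, $b$ and $\lambda/N>0$ do not depend on $N$, and $h=O(1/N)$.
\item[(b)] If $\nu\in H$, then $Y_\nu=g_1(W(X_0))$ for some nonempty composition $W$ of the $g_j$.
\item[(c)] If $\nu\notin H$, then $|W(X_0)-Y_\nu|\ge N^{-2^\nu-1}$ for every composition $W$.
\end{enumerate}
\end{proposition}

\paragraph{The network.}
We call $X=\sqrt N\tan(\psi/2)$ the \emph{code} of the hitch angle. We realize each $g_j$ by a closed slalom, called a \emph{route}. All routes share a nearly straight part, the \emph{stem}. They begin and end at a \emph{base point} in the interior of one of its arcs. An \emph{ideal motion} follows a sequence of routes, starting with a code in $I$.

Let $T\subset S$ be compact sets. Consider a unit circle with center $c$ that is tangent to a route at $p$, and put $p^\circ=p+(c-p)/5$. We say that $p$ is \emph{exposed} towards $c$ if $p^\circ\notin T$ and if, in a neighborhood of $p^\circ$, the set $S$ misses the open disk of radius $4/5$ around $c$. An obstacle can then touch the car at $p^\circ$ without obstructing $S$.

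\begin{proposition}\label{prop:network}
For a suitable trailer and a suitably large $N$, there are $m$ regular algebraic routes and compact sets $T\subset S$ such that:
\begin{enumerate}
\item[(a)] The monodromy of route $j$ acts on codes as $g_j$. Every maximal arc is shorter than $1.7$.
\item[(b)] In every ideal motion $|\psi|<\pi/4$, the car lies in $S$, and the trailer lies in $T$.
\item[(c)] There is a finite set of algebraic points, the \emph{feet}, such that every maximal arc of every route has exactly one foot assigned to it. This foot lies in the interior of the arc and is exposed towards its center. On the inner arcs of the stem, any algebraic interior points may serve as feet.
\item[(d)] Every infinite path that keeps the car in $S$, and starts within $0.01$ of the base point in position and heading, runs along a sequence of routes.
\end{enumerate}
\end{proposition}

The difficulty here lies in the junctions. At an ordinary junction, the hitch angle reveals the side from which the vehicle came, whereas the images $g_j^{-1}(I)$ must overlap. We use a junction whose two branches cross.

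\paragraph{The obstacles.}
We put a tiny triangle next to every foot, and walls around $S$. A contact-free motion has to deviate from the routes to clear the triangles. We show that its deviation must shrink from lap to lap faster than the trailer can amplify it. Let $\sigma_F$ be the configuration at the base point with code $X_0$.

\begin{proposition}\label{prop:obstacles}
There are a polygonal scene with algebraic vertices and an integer $K$ with the following property. From rationals $X\in I$ and $0<\eps<1/K$ one can compute an algebraic configuration $\sigma(X,\eps)$, located within distance one of the base point, such that:
\begin{enumerate}
\item[(a)] If $X=g_1(W(X_0))$ for a nonempty composition $W$, then there is a contact-free motion from $\sigma(X,\eps)$ to $\sigma_F$ with $|\psi|<\pi/4$.
\item[(b)] If a motion of length $s$ leads from $\sigma(X,\eps)$ to $\sigma_F$, and the car avoids the interior of the obstacles, then $|W(X_0)-X|\le K\eps$ for a composition $W$ of at most $s$ maps.
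\end{enumerate}
\end{proposition}

\paragraph{Main result.}
The three propositions combine as follows.

\begin{theorem}\label{thm:main}
Reachability for a Dubins car with one trailer among polygonal obstacles is undecidable. More precisely, there are a fixed trailer, a fixed polygonal scene with algebraic vertices, a fixed algebraic configuration $\sigma_F$, and a computable sequence of algebraic configurations $\sigma_\nu$ such that:
\begin{itemize}
\item if $\nu\in H$, there is a motion from $\sigma_\nu$ to $\sigma_F$ in which neither body touches an obstacle and $|\psi|<\pi/4$;
\item if $\nu\notin H$, then in every motion from $\sigma_\nu$ to $\sigma_F$ the car meets the interior of an obstacle.
\end{itemize}
Each $\sigma_\nu$ is located within distance one of $\sigma_F$. Yet no computable function of $\nu$ bounds the infimum of the lengths of collision-free motions for all $\nu\in H$.
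\end{theorem}

\begin{proof}
Take $\sigma_\nu=\sigma(Y_\nu,\eps)$ with $\eps=N^{-2^\nu-1}/(2K)$. The two claims follow from Propositions~\ref{prop:machine} and~\ref{prop:obstacles}. Given a computable bound on the lengths, we could decide $H$ by testing the inequality $|W(X_0)-Y_\nu|\le K\eps$ for finitely many compositions $W$.
\end{proof}

\section{The machine}\label{sec:machine}

Let $t=1/N$. In this section, constants in $O(\cdot)$ depend neither on $N$ nor on the counter values. A \emph{program} is a finite directed graph of states, acting on one real register $z$. Each edge is an \emph{instruction}
\begin{equation}\label{eq:instruction}
z\mapsto \frac{N(z-e)}{d+\mu(z-e)},\qquad e\in\{0,1\},\quad d\ne0,
\end{equation}
which is \emph{legal} if $|z-e|\le1/10$. We consider only legal runs. The instruction $z\mapsto Nz$ is the \emph{shift}. We say that the register \emph{holds} $w$ if $z=1/(1-w)$.

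A \emph{round} with parameters $(d,\gamma)$ is a state with a shift loop, entered by the instruction with parameters $(e,d,\mu)=(1,d,d-\gamma)$. It is left by entering another round.

\begin{lemma}\label{lem:round}
Suppose the register holds $w=(c+O(t))t^j$, where $j\ge1$ and $c/d\in\{\frac12,1,2,3\}$. A run entering the round $(d,\gamma)$ can leave it if and only if $c=d$, and only after exactly $j$ instructions. If $w=dt^j(1+s)$, the register then holds
\begin{equation}\label{eq:round}
\frac{s}{1+s}+\gamma t^j .
\end{equation}
\end{lemma}

\begin{proof}
After $i$ instructions, counting the entering one, we have $z=N^iw/(d-\gamma w)=(c/d+O(t))t^{j-i}$. For $i<j$ only the shift is legal. For $i=j$ the shift is illegal, and leaving is legal exactly if $c=d$. In that case $1/z=1/(1+s)-\gamma t^j$.
\end{proof}

We represent an integer $n\ge1$ by holding $t^n$. The round $(1,t)$ increments $n$, and the round $(1,1)$ preserves it. If we replace the shift loop of the latter by a cycle of six shifts, with exits from only some of its states, we obtain any test of $n$ modulo~$6$. The next lemma provides multiplication.

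\begin{lemma}\label{lem:fraction}
For integers $1\le p<k$ there is a program that, started with $n$, can be completed if and only if $k+1$ divides $n$. Its result is then $pn/(k+1)$.
\end{lemma}

\begin{proof}
We first guess a decomposition $n=a+b$. We enter a round $(1,2)$, but make its only exit the instruction $z\mapsto Nz/(1-z)$, which has $e=0$. This instruction leads to a second state with a shift loop. The exit can be taken after $b$ instructions for any $1\le b<n$. After $a$ further instructions we have
\[
1/z=t^a(t^{b-n}-2t^b-1).
\]
So the next round can be entered exactly when $a=n-b$. The register then holds $w_0=u(1+2t^b)$, where $u=t^a$.

We continue with rounds $(d_i,\gamma_i)$ for $0\le i\le 2k+1$, and denote the value held before round $i$ by $w_i$. Let $d_0=\dots=d_{k-1}=1$ and $d_k=4$. Let $\gamma_0=\dots=\gamma_{k-2}=1$ and $\gamma_{k-1}=2$.

These rounds check that $b=ka$. Suppose that $i\le k-1$, that $b>ia$, and that $w_i=u(1+s_i)$ with $s_i=(2+O(t))t^{b-ia}$. This is true for $i=0$. By~\eqref{eq:round}, the leading coefficient of $w_{i+1}$ is $\gamma_i$, $\gamma_i+2$ or $2$, according as $b$ is greater than, equal to, or less than $(i+1)a$. For $i\le k-2$, the next round can be left only in the first case, and then $s_{i+1}=s_i/((1+s_i)u)$ has the required form. For $i=k-1$, the next round can be left only if $b=ka$.

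It remains to turn the register into $u^p$ when $b=ka$. Put $c_p=2$, and $c_j=1$ for $j\ne p$. We define polynomials in $u$ with constant term one:
\begin{align*}
A_{-1}&=1, & A_i&=A_{i-1}+2u^{k-i} &&(0\le i<k),\\
A_k&=1+u+\dots+u^k, & A_{k+1+i}&=A_{k+i}-c_{k-i}u^{k-i} &&(0\le i<k).
\end{align*}
Thus $A_{2k}=1-u^p$, and we set $A_{2k+1}=1$. The identity
\begin{equation}\label{eq:recurrence}
(A_i-A_{i-1})/u+\gamma_iA_i=d_{i+1}A_{i+1}
\end{equation}
holds for $0\le i<k$ with the parameters above. It holds for $k\le i\le2k$ if we choose
\[
(\gamma_i,d_{i+1})=
\begin{cases}
(0,-1) & i=k,\\
(c_{j+1}/c_j,\ c_{j+1}/c_j) & k<i<2k,\ j=2k-i,\\
(0,-c_1) & i=2k.
\end{cases}
\]
By~\eqref{eq:round} and~\eqref{eq:recurrence}, we have $w_i=d_iuA_i/A_{i-1}$ for all $i\le 2k+1$. With $\gamma_{2k+1}=0$, the last round produces $1-A_{2k}/A_{2k+1}=u^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
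Our program starts with $n=1$, increments it any number of times, and tests that $n$ is coprime to $6$. It then runs $U$ backwards from the halting state, with the exponents of $2$ and $3$ in $n$ as the counters. An increment is undone by multiplying by $1/10$ or $1/15$, and a decrement by multiplying by $2/5$ or $3/5$. A zero branch is undone by testing $2\nmid n$ or $3\nmid n$. From the initial state of $U$, the program may enter a final round $(1,1)$. It can do so with $n=2^\nu$ if and only if $\nu\in H$; for the ``if'' direction, the initial guess is a suitable power of $5$. In all legal runs $|z|\le4$.

Number the states $q=1,2,\dots$. Give the rounds $k+1,\dots,2k$ in each use of Lemma~\ref{lem:fraction} the sign $\chi_q=-1$, and all other states the sign $\chi_q=1$. Then $\chi_q\chi_rd>0$ for every instruction from $q$ to $r$. We encode the pair $(q,z)$ as $X=10q+\chi_qz$. The instruction~\eqref{eq:instruction} then takes the form~\eqref{eq:form}, with
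\[
a=10q+\chi_qe,\qquad b=10r,\qquad \lambda=N/|d|,\qquad h=\chi_r\mu/N .
\]
These are our maps $g_j$, with $g_1$ the shift of the final round. Let $B\ge10(q+1)$ for all $q$. For large $N$, the interval $g_j^{-1}(I)$ lies within $1/10$ of $a$. This proves~(a).

Let $X_0$ encode the start of the program, and let $Y_\nu$ encode the final state with the register holding $t^n$, where $n=2^\nu$. Since $n\ge2$, an accepting run ends with $g_1$, and (b) follows.

Suppose now that $|W(X_0)-Y_\nu|<t^{n+1}$. Then $W(X_0)\in I$, and so all intermediate values lie in $I$. Each map is therefore applied within $1/10$ of its parameter $a$. By induction it is applied in the correct state and is legal. The run ends in the final state, with $z=O(t)$ or $z=1/(1-t^{n'})$ for some $n'$. Only the second case with $n'=n$ is close enough to $Y_\nu$. So $\nu\in H$, proving~(c).
\end{proof}

\section{The network}\label{sec:network}

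\paragraph{Forks.}
We first take $\ell=1$. Let $\Gamma$ be the slalom that leaves the origin along the positive $x$-axis and turns left, right and left, with lengths $c=5/9$, $b=45/28$ and $c$. A \emph{fork} consists of $\Gamma$ and its mirror image $\bar\Gamma$ in the $x$-axis. We call the origin its \emph{tip}.

The quantity $\tau=\tan(\pi/4+\psi/2)$ satisfies $\tau'=1$ on left arcs and $(1/\tau)'=1$ on right arcs. Along $\Gamma$ it therefore evolves as
\begin{equation}\label{eq:tau}
1\mapsto14/9\mapsto4/9\mapsto1 .
\end{equation}
So the hitch angle $0$ is preserved, and $|\psi|<0.74<\pi/4$ on the way. The curvature of $\Gamma$ is symmetric in time, so if $\psi(s)$ is a solution, then so is $\pi-\psi(b+2c-s)$. Hence the hitch angle $\pi$ is preserved as well. \emph{Both branches of a fork, traversed in either direction, have a dilation as their monodromy.}

The center $C$ of the middle arc, the end $Q$ of this arc, and the end $E$ of $\Gamma$ are
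\begin{align*}
C&=(2\sin c,\,1-2\cos c)\approx(1.055,-0.699),\\
Q&=C+(\sin(b-c),\cos(b-c))\approx(1.923,-0.203),\\
E&=2Q-C-(\sin(b-2c),\cos(b-2c))\approx(2.315,-0.586).
\end{align*}
The path $\Gamma$ is a graph over the $x$-axis, and its final heading is $2c-b\approx-0.496$. Let
\[
Q^\circ=Q+(C-Q)/5\approx(1.749,-0.302),
\]
and let $V$ be the vertical segment from $Q^\circ$ down to the line $y=-0.8$. It lies in the closed disk of radius $4/5$ around $C$. Its distance from the mirror image of $C$ exceeds $1.21$, and so its distance from $\bar\Gamma$ exceeds $0.21$.

The next lemma locates the trailer. Its proof is in the appendix.

\begin{lemma}\label{lem:sweep}
Extend $\Gamma$ by tangent rays at both ends. Let $D$ be the set swept by the drawbar when this curve is traversed in either direction, arriving with $\psi=0$.
\begin{enumerate}
\item[(a)] The points of $D$ on or beyond the normal line at an end of $\Gamma$ are within $0.11$ of the ray at that end. All other points of $D$ have $|y|<0.6$.
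\item[(b)] On the vertical line through $Q^\circ$, the points of $D$ have $|y|<0.295$.
\item[(c)] The points of $D$ with $x\ge2.2$ have $y<0$.
\end{enumerate}
\end{lemma}

Translate each of the three rays of the fork sideways by $1/5$ in both directions. We call the resulting six rays the \emph{curbs}. The two curbs at $E$ lie in the quadrant $x>2.2$, $y<-0.4$. By Lemma~\ref{lem:sweep}, the set $D$ and its mirror image have positive distance from all curbs, from $V$, and from the mirror image of $V$.

All these inequalities are strict. They therefore survive the following changes, if these are sufficiently small: changing $\ell$, $b$ and $c$; thickening the drawbar; replacing the rays by $C^1$-close paths; and entering with a nonzero hitch angle. We fix such a tolerance, a corresponding rational trailer width, and a value $\ell>1$ as in Section~\ref{sec:prelim}.

We also move $c$ slightly so that its sine and cosine are algebraic. The final value in~\eqref{eq:tau} has nonzero derivative with respect to $b$. So, for $\ell$ close enough to one, an isolated nearby value of $b$ again preserves $\psi=0$, and hence $\psi=\pi$. The resulting fork is algebraic.

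\paragraph{Roads.}
The forks are joined by slaloms that are almost straight. Their building block is constructed in the appendix.

\begin{lemma}\label{lem:piece}
There are regular slaloms with arbitrarily small variation of heading that begin and end with left arcs, whose displacement is a forward translation by some $d_0\in(\frac12,2)$, and whose monodromy is a dilation by some $\lambda_0>1$.
\end{lemma}

We fix such a slalom, with heading variation below $10^{-3}$ and well within our tolerance. By regularity, its small perturbations realize a neighborhood of its $\Phi$ in $G$. Consider a \emph{guide curve} of sufficiently small curvature, cut into pieces of length close to $d_0$. We can replace each piece by such a perturbation with the same end placements, and prescribe its monodromy freely near the dilation by $\lambda_0$. We call the result a \emph{road}.

\paragraph{The layout.}
We draw the following plane network. The stem branches, through a binary tree of forks, into $m$ \emph{lanes}. The lanes run side by side around a loop. A second tree of forks, traversed towards their tips, merges them back into the stem. The forks have algebraic placements, as does the base point in the middle of the stem.

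By making the drawing large, we ensure that all edges are long guide curves of very small curvature. We make them straight for $100$ units next to each fork. Elsewhere they keep distance $10$ from one another and from distant parts of themselves. Finally, we arrange that some line crosses each lane twice at right angles and meets nothing else. By inserting segments along this line, we can lengthen all lanes by the same amount.

We replace the two halves of the stem and the tree edges by roads, all of whose pieces have rational dilations as monodromies. Route $j$ then has monodromy $\Delta_j f_j\Delta'_j$, where $f_j$ is the monodromy of lane $j$, and $\Delta_j,\Delta_j'$ are fixed algebraic dilations.

In the coordinate $\xi=X/\sqrt N$, the map~\eqref{eq:form} is a dilation by $\Theta(N)$, composed on both sides with maps within $O(1/\sqrt N)$ of the identity. The same is therefore true of the required $f_j=\Delta_j^{-1}g_j\Delta_j'^{-1}$. Put $n=\lfloor\log N/\log\lambda_0\rfloor$, and give the lanes length $nd_0+O(1)$. Divide the dilation equally among $n$ pieces, and include the two outer maps in the first and last piece. For large $N$, all these monodromies are close enough to the dilation by $\lambda_0$ to be realized.

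In an ideal motion the code at the base point stays in $I$. Hence the hitch angles at the ends of all pieces tend to zero as $N\to\infty$. We fix $N$ so large that they are within our tolerance. We then make each road algebraic by Lemma~\ref{lem:algebraic}.

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Let $T$ be the set swept by the trailer in ideal motions. Let $S$ be the union of $T$ and the \emph{tubes}, that is, the closed $1/5$-neighborhoods of the routes. Claims (a) and (b) hold by construction.

(c) Near any of its points, a route is a graph over a suitable axis, and its other parts are far away. It thus avoids its open tangent unit disks, and its tube avoids the concentric open disks of radius $4/5$. Away from the forks, the trailer lies well inside the tube. Near a fork, it misses the curbs and the two copies of $V$. The tube of the opposite branch misses $V$ and the curbs at $E$.

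It follows that every point of a road is exposed on both sides, and that $V$ contains no interior point of $S$. It also follows that points of the outer arcs of $\Gamma$ close to the roads, and points of the middle arc close to $Q$, are exposed towards the centers of their arcs. At the tip we use here that both branches are tangent to the same two unit disks.

We choose one foot on every maximal arc of a road, regarding the stem as one road. We also choose one on every arc of a fork that does not continue an arc of a road.

(d) Let $p$ be a position of the car's center with the car contained in $S$. Suppose that $p$ lies in a tube, and that its nearest point $p'$ of the network is on a road. Then $p=p'$, since otherwise the interior of the car would contain $p'^\circ$, which is not interior to $S$. So $p$ is either on a road, or is near a fork and has $|y|\le0.8$ in the coordinates of that fork (Lemma~\ref{lem:sweep}(a)). Our path therefore follows roads, except for passages through forks. Each passage begins and ends tangentially at an end of a road.

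Consider such a passage. At the three ends, the tangent makes an angle less than $0.5$ with the $x$-axis. If the tangent were ever vertical, the passage would extend for length $\pi/2-0.5$ before and after that moment. Then $y$ would change by at least $2\cos0.5>1.6$, which is impossible. So $x$ is strictly monotone. The passage cannot last forever, since the heading would then tend to the vertical and $y$ would be unbounded. It therefore joins the tip to one of the other two ends, say to $E$.

Regard the passage and $\Gamma$ as graphs, with headings $\hat\theta$ and $\theta$, and put $F=\sin\hat\theta-\sin\theta$. By~\eqref{eq:graph}, $F$ is non-increasing over the outer arcs and non-decreasing over the middle arc. It vanishes at both ends. So $F\le0$ over the first arc and $F\ge0$ over the last.

Every point vertically below $Q$ with $y\ge-0.8$ has distance less than $1/5$ from $V$. The passage thus runs through or above $Q$. Since it ends at $E$, we must have $F=0$ over the last arc. Then $F\le0$ everywhere. The two graphs have the same endpoints, so $F=0$ everywhere, and the passage is $\Gamma$.
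\end{proof}

\section{The obstacles}\label{sec:obstacles}

Let $L$ be the largest length of a route. If the foot of an arc has arc length $\alpha$ before it and $\beta$ after it, we call $\rho=\sin\beta/\sin\alpha$ the \emph{ratio} of the arc. On the arc containing the base point, we put the foot after the base point and call it the \emph{base foot}. On another inner arc of the stem, we move the foot so close to the end that, for every route,
\begin{equation}\label{eq:ratios}
\prod_{\text{arcs}}4\rho\le\tfrac12e^{-L/\ell}.
\end{equation}
From now on, constants may depend on the network and the feet. The normal line at a foot is its \emph{gate}.

For each foot $p$, on an arc with center $c$, we place a small triangular obstacle, a \emph{pin}. One of its vertices is $p^\circ$, and the other two are algebraic points in the open disk of radius $4/5$ around $c$. As $p$ is exposed, we can make the pin disjoint from $T$, and let it meet $S$ only in $p^\circ$. In an ideal motion, the car touches this pin only when its center is at $p$.

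The remaining obstacles form the complement of a rational polygonal region $\Omega$. This region contains $S$ in its interior and lies in the $\zeta$-neighborhood of $S$. We will choose $\zeta$ below.

\begin{lemma}\label{lem:shadow}
For every $\eta>0$ there is a $\zeta>0$ with the following property. Suppose an infinite path keeps the car in the $\zeta$-neighborhood of $S$, and starts on the base gate, within $0.01$ of the base point in position and heading. Then its initial part of length $L+1$ is within $\eta$, in position and heading, of a path that starts at the base foot and runs along routes.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\zeta\to0$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally in $C^1$ to a path that keeps the car in $S$. This contradicts Proposition~\ref{prop:network}(d).
\end{proof}

Consider a motion that starts as in Lemma~\ref{lem:shadow} and ends in $\sigma_F$, and in which the car avoids the interior of the obstacles. Extend it indefinitely along a route, and apply the lemma once per lap. We obtain a sequence of routes that the motion follows within $O(\eta)$.

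Let $c_0,\dots,c_n$ be the centers of the successive maximal arcs of this sequence, and let $p_0,\dots,p_{n-1}$ be the feet that are passed. The motion crosses the gate of $p_i$ close to $p_i$. At this crossing, take the unit circle tangent to the motion on the side of $c_i$. Denote its center by $\hat c_i=c_i+\delta_i$, so that $|\delta_i|=O(\eta)$. On the last arc we use the base point as $p_n$, and so $\delta_n=0$.

Because of the pin, the crossing point is $p_i+y_i(p_i-c_i)$ with $y_i\ge0$. If $\vartheta_i$ is the error in the heading there, then
\begin{equation}\label{eq:pin}
\delta_i\cdot(p_i-c_i)=y_i+1-\cos\vartheta_i\ge y_i\ge0 .
\end{equation}
In particular, the crossing point is within $|\delta_i|$ of $p_i$.

\begin{lemma}\label{lem:step}
If $\eta$ is small, then $|\hat c_{i+1}-\hat c_i|\ge2$. Moreover, the piece of the motion between these two crossings and the piece of route from $p_i$ to $p_{i+1}$ act on the trailer heading by maps that differ by $O(|\delta_i|+|\delta_{i+1}|)$.
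\end{lemma}

\begin{proof}
Assume that arc $i$ turns left and arc $i+1$ turns right. As the arcs are shorter than $1.7$, we can choose axes in which both pieces are graphs with headings in $[-1,1]$. Write $\hat c_i=(x_1,y_1)$ and $\hat c_{i+1}=(x_2,y_2)$. By~\eqref{eq:graph}, the heading $\hat\theta$ of the motion satisfies
\[
\sin\hat\theta(x)\le f(x):=\min\{x-x_1,\ x_2-x\}.
\]
The function $f/\sqrt{1-f^2}$ is the slope of the first circle up to the abscissa $(x_1+x_2)/2$, and the slope of the second circle afterwards. For small $\eta$ this abscissa lies between the two crossings. Integrating from one crossing to the other gives
\[
0\le\int\Big(\frac{f}{\sqrt{1-f^2}}-\tan\hat\theta\Big)\,dx=y_1-y_2-\sqrt{4-(x_2-x_1)^2}.
\]
This proves the first claim.

Put $\delta=|\delta_i|+|\delta_{i+1}|$. The right-hand side vanishes for the centers $c_i,c_{i+1}$, and so it is $O(\delta)$. The integrand is nonnegative, and $f/\sqrt{1-f^2}$ is within $O(\delta)$ of the slope of the route. The slopes of the two pieces thus differ by $O(\delta)$ in $L^1$. Their endpoints also differ by $O(\delta)$. The last equation of~\eqref{eq:graph} and Gronwall's inequality give the second claim.
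\end{proof}

The next lemma is the heart of the matter. Its bound does not depend on the number of laps.

\begin{lemma}\label{lem:decay}
Follow the sequence of routes backwards from $\sigma_F$ to $p_0$. If $\zeta$ is small enough, the resulting trailer heading differs from the initial trailer heading of the motion by $O(|\delta_0|)$.
\end{lemma}

\begin{proof}
Let $u_i^-$ and $u_i^+$ be the unit vectors from $c_i$ to the beginning and the end of its maximal arc. Put $a_i=\delta_i\cdot u_i^-$ and $b_i=-\delta_i\cdot u_i^+$. Then $|\delta_i|=O(|a_i|+|b_i|)$. The vector $p_i-c_i$ is a positive multiple of $u_i^-\sin\beta_i+u_i^+\sin\alpha_i$, so~\eqref{eq:pin} gives
\begin{equation}\label{eq:ab}
b_i\le\rho_ia_i .
\end{equation}
We have $c_{i+1}-c_i=2u_i^+=-2u_{i+1}^-$. Expanding $|\hat c_{i+1}-\hat c_i|^2\ge4$ therefore gives
\[
a_{i+1}\le b_i+(|\delta_i|^2+|\delta_{i+1}|^2)/2 .
\]
Fix $\mu>0$ with $4\mu(1+\rho)\le\min\{1,\rho\}$ for all ratios $\rho$. If $\eta$ is small enough, we obtain
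\begin{equation}\label{eq:chain}
a_{i+1}-\mu(|a_{i+1}|+|b_{i+1}|)\le b_i+\mu(|a_i|+|b_i|).
\end{equation}

We show by backward induction that $|b_i|\le\rho_ia_i$. This holds for $i=n$, as $\delta_n=0$. If it holds for $i+1$, then the left-hand side of~\eqref{eq:chain} is at least $a_{i+1}/2\ge0$. If $b_i\ge0$, the claim is~\eqref{eq:ab}. If $b_i<0$, then~\eqref{eq:chain} gives $(1-\mu)|b_i|\le\mu|a_i|$, and so $|b_i|<\rho_i|a_i|$. Together with~\eqref{eq:ab} this forces $a_i>0$, and the claim follows again.

Now~\eqref{eq:chain} yields $a_{i+1}\le4\rho_ia_i$, and we have $|\delta_i|=O(a_i)$. By~\eqref{eq:ratios}, the deviations in lap $j=0,1,\dots$ are $O(2^{-j}e^{-jL/\ell}|\delta_0|)$. By Lemma~\ref{lem:step}, the same bound holds for the error that this lap introduces in the trailer heading. Carrying this error back to the start multiplies it by at most $e^{(j+1)L/\ell}$. The sum over all laps is $O(|\delta_0|)$.
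\end{proof}

We fix $\zeta$, and with it the scene. It remains to show that the pins can be cleared.

\begin{lemma}\label{lem:clear}
Fix a finite sequence of routes, starting either at the base point or at the base foot. For all small $\eps>0$ there is a slalom along which the car touches no obstacle, which starts on the normal line at the same starting point, and which ends exactly in the placement at the base point. It depends smoothly on $\eps$, and reduces to the given path for $\eps=0$.
\end{lemma}

\begin{proof}
Put $\hat c_n=c_n$. For $i=n-1,\dots,0$, let $\hat c_i$ be the point near $c_i$ with
\[
|\hat c_i-\hat c_{i+1}|=2\qquad\text{and}\qquad|\hat c_i-p_i^\circ|=4/5-\eps .
\]
For $\eps=0$ these two circles meet transversally at $c_i$, because $0<\beta_i<\pi$. So $\hat c_i$ is a smooth function of $\eps$. The unit circles around these points carry the required slalom. Indeed, the pin of $p_i$ lies in the open disk of radius $4/5$ around $\hat c_i$, so the car misses it while passing $p_i$. All other distances between the car and the obstacles are already positive for $\eps=0$.
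\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstacles}]
Apply Lemma~\ref{lem:clear} to route $1$, starting at the base foot, and call the resulting slalom $\Lambda_\eps$. For small rational $\eps$ it is regular, algebraic and computable. Let $\sigma'$ be the configuration at the base point with code $g_1^{-1}(X)$. We define $\sigma(X,\eps)$ as the configuration from which $\Lambda_\eps$ leads to $\sigma'$. Uniformly in $X\in I$, this motion is within $O(\eps)$ of the ideal motion along route $1$ with initial code $X$. So for small $\eps$ it is contact-free and has $|\psi|<\pi/4$.

(a) The routes corresponding to $W$ give an ideal motion from $\sigma'$ to $\sigma_F$. Apply Lemma~\ref{lem:clear} to them with a parameter $\eps'$, and determine the trailer heading backwards from $\sigma_F$. For small $\eps'$ this is a contact-free motion with $|\psi|<\pi/4$. Its starting configuration $\sigma''$ tends to $\sigma'$ as $\eps'\to0$.

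Since $\Lambda_\eps$ is regular, its small perturbations lead from $\sigma(X,\eps)$ to every configuration in a neighborhood of $\sigma'$, still without contact. For small $\eps'$ one of them ends in $\sigma''$. Concatenating the two motions proves (a).

(b) A motion starting in $\sigma(X,\eps)$ has $|\delta_0|=O(\eps)$. Let $W$ be the composition of the maps $g_j$ of its laps, with the first lap outermost. There are at most $s$ laps, as each is longer than one. By Lemma~\ref{lem:decay}, the hitch angles with codes $W(X_0)$ and $X$ differ by $O(\eps)$. Since $X$ lies in the bounded interval $I$, we get $|W(X_0)-X|\le K\eps$ for a sufficiently large constant $K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bk} J. Backer and D. Kirkpatrick. A complete approximation algorithm for shortest bounded-curvature paths. In \emph{Proc. ISAAC}, 2008.
\bibitem{cpk} P. Cheng, G. Pappas, and V. Kumar. Decidability of motion planning with differential constraints. In \emph{Proc. IEEE ICRA}, 2007.
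\bibitem{dubins} L. E. Dubins. On curves of minimal length with a constraint on average curvature, and with prescribed initial and terminal positions and tangents. \emph{Amer. J. Math.} 79, 1957.
\bibitem{foote} R. L. Foote. Geometry of the Prytz planimeter. \emph{Rep. Math. Phys.} 42, 1998.
\bibitem{fw} S. Fortune and G. Wilfong. Planning constrained motion. \emph{Ann. Math. Artif. Intell.} 3, 1991.
\bibitem{kc} H.-S. Kim and O. Cheong. The cost of bounded curvature. arXiv:1106.6214, 2011.
\bibitem{kkp} D. Kirkpatrick, I. Kostitsyna, and V. Polishchuk. Hardness results for two-dimensional curvature-constrained motion planning. In \emph{Proc. CCCG}, 2011.
\bibitem{krener} A. J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control} 12, 1974.
\bibitem{laumond} J.-P. Laumond. Controllability of a multibody mobile robot. \emph{IEEE Trans. Robot. Autom.} 9, 1993.
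\bibitem{lsl} J.-P. Laumond, S. Sekhavat, and F. Lamiraux. Guidelines in nonholonomic motion planning for mobile robots. In \emph{Robot Motion Planning and Control}, Springer, 1998.
\bibitem{lt} M. Levi and S. Tabachnikov. On bicycle tire tracks geometry, hatchet planimeter, Menzin's conjecture, and oscillation of unicycle tracks. \emph{Experiment. Math.} 18, 2009.
\bibitem{minsky} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{moore} C. Moore. Unpredictability and undecidability in dynamical systems. \emph{Phys. Rev. Lett.} 64, 1990.
\bibitem{qsdl} T. Quartz, I. O. Shevchenko, H. De Sterck, and J. Liu. Mortality is undecidable for $2\times2$ integer matrices. arXiv:2611.06562, 2026.
\bibitem{rty} J. Reif, J. D. Tygar, and A. Yoshida. Computability and complexity of ray tracing. \emph{Discrete Comput. Geom.} 11, 1994.
\bibitem{rw} J. Reif and H. Wang. The complexity of the two dimensional curvature-constrained shortest-path problem. In \emph{Proc. WAFR}, 1998.
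\bibitem{ss} J. T. Schwartz and M. Sharir. On the ``piano movers'' problem II. \emph{Adv. Appl. Math.} 4, 1983.
\end{thebibliography}

\appendix
\section{Appendix}

\paragraph{Proof of Lemma~\ref{lem:sweep}.}
We call the curves traced by the two ends of the drawbar the \emph{front track} and the \emph{rear track}. The drawbar is always tangent to the rear track. Reflection in the axis of symmetry of $\Gamma$ exchanges the two traversals.

By~\eqref{eq:tau}, the hitch angle changes sign exactly once, at the time $s_0$ when the car has covered length $5/14$ of the middle arc. In both traversals the rear track is therefore a graph that is convex before $s_0$ and concave afterwards. It joins the line of the outgoing ray when the car leaves $\Gamma$.

Over a fixed abscissa, the drawbar rises until time $s_0$ and falls afterwards. So the lowest point of $D$ over this abscissa is on the front track or the rear track. The highest point is on the front track, on the rear track before $s_0$, or on the drawbar at time $s_0$. At time $s_0$ the drawbar is tangent to the middle arc. This gives the following positions, rounded to three decimals.
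\[
\begin{array}{l|ccc}
 & \text{front end at }s_0 & \text{rear end at }s_0 & \text{rear end on leaving }\Gamma\\ \hline
\text{towards }E & (0.858,\ 0.281) & (-0.123,\ 0.084) & (1.436,\ -0.110)\\
\text{towards the tip} & (1.695,\ 0.069) & (2.463,\ -0.571) & (1,\ 0)
\end{array}
\]

(a) Consider the traversal towards $E$. Over $x\le0$ the swept points have $0\le y<0.11$, the upper bound coming from the drawbar at time $s_0$. To the left of $E$ they all lie higher than $E$, and so they do not reach the normal at $E$. To the right of $E$ they lie on the ray. This proves the first claim for this traversal, and by reflection for the other one.

In both traversals, the heights are at most the maximum height of $\Gamma$, which is less than $0.31$. A height below that of $E$ occurs only to the right of $E$, and hence beyond the normal there. This proves the second claim.

(b) Over $x\approx1.749$ the front track has height about $0.020$. In the traversal towards $E$, the rear track is already on the line of the outgoing ray, at height about $-0.280$. In the other traversal, the drawbar at time $s_0$ has height less than $0.03$. The concave rear track lies above its chord from $(2.463,-0.571)$ to $(1,0)$, and hence above $-0.294$.

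(c) Over $x\ge2.2$, the front track, the rear track before $s_0$, and the drawbar at time $s_0$ all lie below the $x$-axis. \qed

\paragraph{Proof of Lemma~\ref{lem:piece}.}
Left and right arcs define two one-parameter subgroups of $G$. The Lie algebra they generate projects onto both $\mathfrak{se}(2)$ and $\mathfrak{sl}_2(\R)$. Its second derived algebra is therefore $0\oplus\mathfrak{sl}_2(\R)$, and so it is the whole Lie algebra of $G$.

Krener's theorem~\cite{krener} states that, for vector fields whose brackets span the tangent space, some composition of their flows has full rank as a function of the flow times, at arbitrarily small positive times. So there are arbitrarily short regular slaloms $\Lambda$.

Next consider paths of length one that leave the origin along the $x$-axis with small curvature $\kappa(s)$. Record four quantities: the final heading, the final ordinate, and the final hitch angles that result from the initial hitch angles $0$ and $\pi$. At $\kappa=0$, their derivatives with respect to $\kappa$ are the integrals of $\kappa$ against
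\[
1,\qquad 1-s,\qquad e^{-(1-s)/\ell},\qquad e^{(1-s)/\ell}.
\]
These functions are linearly independent. By the implicit function theorem, any sufficiently short $\Lambda$ can be continued by a unit-length path of small curvature, so that the total displacement is a forward translation and the total monodromy is a dilation. The length of the translation is close to $1$, and the dilation factor is close to $e^{1/\ell}$.

Finally, we approximate the heading of this continuation uniformly by a piecewise linear function with slopes $\pm1$, and add very short left arcs at both ends of the whole path. This gives a slalom, and changes $\Phi$ arbitrarily little. Since $\Lambda$ is regular, a small change of its arc lengths restores $\Phi$ exactly. \qed

\end{document}
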